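\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\n}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Llarull's area theorem with mirror symmetries]
{Llarull's area theorem for nonspin manifolds with mirror symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
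We prove the area versions of the rigidity theorems of Llarull and Listing in
every dimension $n\geq3$, with no spin hypothesis, for maps to $\sph^n$ that
commute with $n-2$ reflections. In particular, the intersection of $n-2$
orthogonal hemispheres is area rigid among all oriented manifolds. The proof is
a Schoen--Yau descent twisted by a vector bundle.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to carry the area form of Llarull's theorem beyond
spin manifolds. Let $M$ be a closed connected spin manifold of dimension
$n\geq3$ with $\Sc\geq n(n-1)$. Llarull \cite[Theorem C]{Llarull} showed that a
map $F\colon M\to\sph^n$ of nonzero degree which does not increase
two-dimensional areas is an isometry. Listing \cite{Listing} found a scale
invariant form of this result, and Goette--Semmelmann \cite{GS} treated targets
with nonnegative curvature operator. Areas appear in these theorems because the
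Lichnerowicz formula sees $F$ only through the curvature of a pulled-back bundle.

We remove the spin hypothesis in the presence of reflections. A \emph{system of
$m$ mirrors} on a Riemannian manifold $X$ consists of commuting isometric
involutions $\gamma_1,\dots,\gamma_m$ and closed domains $X_1^+,\dots,X_m^+$
with smooth boundary, such that $\gamma_i$ fixes $\partial X_i^+$ pointwise,
exchanges $X_i^+$ with the closure of its complement, and preserves $X_j^+$ for
$j\neq i$. We write $G=\mathbb Z_2^m$ for the group acting and $X^G$ for its
fixed set. A map between two such manifolds is \emph{mirror symmetric} if it is
equivariant and sends each half $X_i^+$ into the corresponding half of the
target. The unit sphere $\sph^n$ carries the $n-2$ mirrors $\{x_i=0\}$,
$1\leq i\leq n-2$, with halves $\{x_i\geq0\}$.

\begin{theorem}\label{thm:llarull}
Let $(M^n,g)$, $n\geq3$, be a closed connected oriented Riemannian manifold
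with a system of $n-2$ mirrors, and let $F\colon M\to\sph^n$ be a smooth mirror
symmetric map of nonzero degree. Suppose that
\begin{itemize}
\item $F$ is area non-increasing, that is, $\|\wedge^2dF\|\leq1$, and
\item $\Sc(g)\geq n(n-1)$.
\end{itemize}
Then $F$ is an isometry.
\end{theorem}

Listing's form holds as well.

\begin{theorem}\label{thm:listing}
In Theorem \ref{thm:llarull}, replace the two inequalities by
\[
\Sc(g)\geq n(n-1)\,\|\wedge^2dF\|.
\]
Then $F$ is an isometry for a constant multiple of $g$.
\end{theorem}

No bound on the Lipschitz constant of $F$ is assumed. The mirrors do not
restrict the topology between them: for example, $M$ may be the connected sum
of $\sph^n$ with $2^{n-2}$ mirror copies of any closed oriented manifold.

For \emph{distance} non-increasing maps the spin hypothesis is known to be
unnecessary. This was proved by Cecchini--Wang--Xie--Zhu \cite{CWXZ} in
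dimension four and by Wang--Wang--Xie--Zhu \cite{WWXZ} in all dimensions; see
also \cite{WX} for dihedral rigidity. The area versions are recorded in the
introduction of \cite{WWXZ} as open for nonspin manifolds of dimension at least
four. The difficulty is that the hypersurfaces used in those proofs have mean
curvature or contact angle prescribed by a function of $F$. Their stability
inequality therefore contains $dF$, which an area bound does not control.

Our approach discards $F$ and keeps only the bundle $E=F^*T\sph^n$ with its
connection. On one side of a mirror, extend the normal vector of the equator to
a section $\Phi$ of $E$ that minimizes the integral of the trace norm of
$\nabla\Phi$, and put $K=(\nabla\Phi^T\nabla\Phi)^{1/2}$. The stress tensor of
this variational problem is $(\tr K)g-K$. Its divergence is a curvature term of
$E$, and it is also the momentum density of the initial data set $(g,K)$, up to
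sign. We solve Jang's equation for the tensor $K/|\Phi|$. The Schoen--Yau
identity \cite{SY} then passes the inequality $\Sc>2\|R^E\|_{\tr}$ to the bundle
$\Phi^\perp$ on the Jang graph, with the same constant. Each mirror lowers the
rank by one, and in rank two the Gauss--Bonnet theorem applies.

The obstacle to this plan is that minimizers of the trace norm are only of
bounded variation. Smooth approximations satisfy the required conservation law
up to an error that is small in $L^1$ but may be large pointwise. We show that
any such error can be absorbed by enlarging the tensor in Jang's equation
(Proposition \ref{prop:absorb}). By duality this rests on an estimate for vector
fields whose symmetrized derivative lies in the G\aa rding cone of $\sigma_2$.
The estimate is a relative of those of Trudinger--Wang \cite{TW} for Hessian
measures, and of compensated integrability \cite{Serre,GRS}. As in
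Brendle--Wang \cite{BW2}, we keep the capillarity term in Jang's equation, so
all graphs are smooth. Singular minimal hypersurfaces occur only in rank two.
There we use the weighted descent of \cite{BW1,BZ}, together with the idea of
Bi \cite{Bi}, which grew out of \cite{OpenAI}, of making the remaining barrier
functions infinite near the singular set.

\begin{remark}
We do not settle the area problem for arbitrary nonspin manifolds. The tensor
$K$ is nonnegative, so each step needs a mean convex wall to serve as an outer
barrier. The mirrors supply these walls.
\end{remark}

Reflecting a manifold with corners gives a statement with no symmetry
assumption.

\begin{theorem}\label{thm:wedge}
Let $(M^n,g)$, $n\geq3$, be closed, connected and oriented, with
$\Sc(g)\geq n(n-1)$. Let $F\colon M\to\sph^n$ be a smooth area non-increasing
map of nonzero degree. If $F$ is a local isometry near the preimage of $n-2$
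mutually orthogonal equators, then $F$ is an isometry.
\end{theorem}

Thus no compact part of the wedge $\{x_1,\dots,x_{n-2}>0\}$ can be replaced by
a different oriented manifold without decreasing some area or the scalar
curvature. The method also applies to other targets.

\begin{theorem}\label{thm:GS}
Let $M^n$ and $N^n$, $n\geq3$, be closed connected oriented Riemannian manifolds
with systems of $n-2$ mirrors. Assume that $N$ is spin, that its curvature
operator is nonnegative, and that $\chi(N^G)\neq0$. Let $F\colon M\to N$ be a
smooth, mirror symmetric, area non-increasing map of nonzero degree with
$\Sc_M\geq\Sc_N\circ F$. Then $\Sc_M=\Sc_N\circ F$. If the curvature operator
of $N$ is positive, then $F$ is a Riemannian covering.
\end{theorem}

Every ellipsoid is such a target. Again $M$ need not be spin.

Section \ref{sec:reduction} derives the four theorems from a vanishing theorem
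for vector bundles (Theorem \ref{thm:vanish}). Section \ref{sec:ranktwo} proves
the rank two case, on which the induction ends. Section \ref{sec:descent}
contains the rank reduction and the proof of Theorem \ref{thm:vanish}. The
absorption of $L^1$ errors is proved in Section \ref{sec:absorb}.

\section{Reduction to a vanishing theorem for vector bundles}
\label{sec:reduction}

For a linear map $T$, we write $\|T\|$ for the operator norm and $\|T\|_{\tr}$
for the sum of the singular values. The bivectors $e_i\wedge e_j$, $i<j$, are
orthonormal. All bundles are Euclidean and carry metric connections. We view
the curvature of $E$ as a map $R^E\colon\wedge^2TX\to\wedge^2E$, normalized to
be the identity for $T\sph^n$. Mean curvature is taken with respect to the
outward normal $\n$ and is positive for a Euclidean ball.

\begin{definition}
Let $X$ have a system of $m$ mirrors. A \emph{mirror bundle} is an oriented
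$G$-equivariant bundle $E$ with invariant metric and connection, together with
unit sections $\phi_i$ over $\partial X_i^+$. We require that $\gamma_i$ acts on
$E|_{\partial X_i^+}$ as the reflection in $\phi_i^\perp$, and that $\phi_i$ is
invariant under $\gamma_j$ for $j\neq i$.
\end{definition}

The section $\phi_i$ spans an eigenbundle of $\gamma_i$, so it is parallel along
$\partial X_i^+$. The $\phi_i$ orient the fixed subbundle $E^G\to X^G$. If $X$
is oriented, the inward normals of the $X_i^+$ orient $X^G$.

\begin{theorem}\label{thm:vanish}
Let $(M^n,g)$, $n\geq3$, be closed and oriented, with a system of $n-2$ mirrors.
Let $E$ be a mirror bundle of rank $n$ with $w_2(E)=0$. If
\[
\Sc(g)>2\|R^E\|_{\tr},
\]
then the Euler number of the plane bundle $E^G$ over the surface $M^G$ is zero.
\end{theorem}

We use it in the following form. Put $Q_g=2\|R^E\|_{\tr,g}$, and let
$\lambda(g)$ be the lowest eigenvalue of $-\frac{4(n-1)}{n-2}\Delta+\Sc(g)-Q_g$.

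\begin{lemma}\label{lem:eigen}
Assume Theorem \ref{thm:vanish}. If $M$ is connected and the Euler number of
$E^G$ is nonzero, then $\lambda(g)\leq0$ for every invariant metric $g$. In
particular, $\Sc(g)\geq Q_g$ forces $\Sc(g)=Q_g$.
\end{lemma}

\begin{proof}
If $\lambda(g)>0$, the lowest eigenvalue stays positive when $Q_g$ is replaced
by a slightly larger smooth invariant function. The positive eigenfunction $u$
is invariant. Since $Q_{g'}=u^{-4/(n-2)}Q_g$ for $g'=u^{4/(n-2)}g$, we obtain
$\Sc(g')>Q_{g'}$. This contradicts Theorem \ref{thm:vanish}.
\end{proof}

\subsection{Mirror symmetric maps}

\begin{lemma}\label{lem:GS}
Theorem \ref{thm:vanish} implies Theorems \ref{thm:GS} and \ref{thm:llarull}.
\end{lemma}

\begin{proof}
Take $E=F^*TN$, with $\phi_i$ the pull-back of the inward normal of $N_i^+$.
Restricting $F$ to a half and then to its boundary, $n-2$ times, gives
$F_*[M^G]=\deg F\cdot[N^G]$. Hence $E^G$ has Euler number
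$\deg F\cdot\chi(N^G)\neq0$. The curvature operator $\mathcal R$ of $N$ is
nonnegative with trace $\Sc_N/2$, and $R^E=\mathcal R\circ\wedge^2dF$. Therefore
\begin{equation}\label{eq:chain}
Q_g\leq\|\wedge^2dF\|\,(\Sc_N\circ F)\leq\Sc_N\circ F\leq\Sc_M .
\end{equation}
By Lemma \ref{lem:eigen}, equality holds throughout. If $\mathcal R>0$, all
singular values of $\wedge^2dF$ then equal one. As $n\geq3$, the same is true of
$dF$, so $F$ is a Riemannian covering. For $N=\sph^n$ it is an isometry.
\end{proof}

\begin{lemma}
Theorem \ref{thm:vanish} implies Theorem \ref{thm:listing}.
\end{lemma}

\begin{proof}
As above, $\Sc(g)=n(n-1)\|\wedge^2dF\|=Q_g$. So $\lambda(g)=0$, with constant
eigenfunction, and at each point either $\wedge^2dF=0$ or $dF$ is conformal. For
$g_t=g+th$ with $h$ invariant, this gives
\[
Q_{g_t}=\Sc(g)\binom n2^{-1}\sigma_2\big((g^{-1}g_t)^{-1/2}\big),
\qquad \frac{d}{dt}\Big|_{t=0}Q_{g_t}=-\frac{\Sc(g)}{n}\tr h,
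\]
where $\sigma_2$ is the second elementary symmetric function of the eigenvalues.
The function $\lambda(g_t)$ has a maximum at $t=0$, whence
\[
\int_M\Big\langle\Ric-\frac{\Sc}{n}g,\,h\Big\rangle=0 .
\]
The traceless Ricci tensor is an admissible choice of $h$. So $g$ is Einstein
and $\Sc(g)$ is constant. The constant is positive because $\deg F\neq0$. Thus
$F$ is a local isometry for a multiple of $g$, and hence an isometry.
\end{proof}

\subsection{Maps that are isometric along the equators}

\begin{lemma}
Theorem \ref{thm:vanish} implies Theorem \ref{thm:wedge}.
\end{lemma}

\begin{proof}
Let $W$ be a component of the preimage of one of the $2^{n-2}$ closed chambers,
say of $\{x_1,\dots,x_{n-2}\geq0\}$. It is a manifold with corners with nonempty
boundary, and $F$ is a local isometry near that boundary. Gluing $2^{n-2}$
copies of $W$ gives a smooth closed connected oriented manifold $\widetilde M$
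with $n-2$ mirrors, and a smooth mirror symmetric map
$\widetilde F\colon\widetilde M\to\sph^n$.

Each mirror is the preimage of the corresponding equator, and is a trivial
covering of it if nonempty. Hence $\widetilde M^G\neq\emptyset$, and each sheet
of the first mirror contains exactly one fixed $2$-sphere. In particular each
sheet is $G$-invariant. Choose the sign of $\phi_1$ on each sheet so that its
sphere contributes $+2$ to the Euler number of $(\widetilde F^*T\sph^n)^G$. By
Lemma \ref{lem:eigen} and \eqref{eq:chain}, $\widetilde F$ is a local isometry.
So $F$ is a local isometry on every $W$, and therefore an isometry.
\end{proof}

\section{The rank two case}\label{sec:ranktwo}

The reduction in Section \ref{sec:descent} trades each mirror for directions in
which the manifold is very long. When no mirror is left, we apply the following
result.

\begin{proposition}\label{prop:ranktwo}
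Let $\sigma>0$ and $D>\pi\sqrt{l/\sigma}$. Let $X^{l+2}$ be an oriented
Riemannian manifold with a smooth proper map $u\colon X\to(-D,D)^l$ satisfying
$|du_a|\leq1$ for all $a$. Let $E\to X$ be an oriented plane bundle with
$w_2(E)=0$. If $\Sc>2\|R^E\|_{\tr}+\sigma$, then $E$ has Euler number zero on
the regular fibers of $u$.
\end{proposition}

This is a variant of \cite[Theorem C]{BZ}. We give a proof because our lower
bound is not constant. Write
\[
\Sc_f=\Sc-2\Delta f-|\nabla f|^2,\qquad
\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle .
\]

\begin{lemma}\label{lem:shield}
Let $Z^d$, $d\geq8$, be a compact Riemannian manifold, $f\in C^\infty(Z)$, and
$\Sigma\subset Z$ a smooth hypersurface with bounded mean curvature. Let
$S\subset Z$ be compact with $\mathcal H^{d-6}(S)=0$, let $O$ be a neighborhood
of $S$, and let $\varepsilon>0$. There are $b\in C^\infty(Z)$ and a continuous
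$\psi\colon Z\to[0,\infty]$, smooth where finite, supported in $O$ and infinite
near $S$, whose restrictions to $\Sigma$ satisfy
\[
-2\Delta_fb\geq4|\nabla b|^2-\varepsilon,\qquad
2|\nabla\psi|\leq\psi^2+2|\nabla b|^2+\varepsilon .
\]
\end{lemma}

\begin{proof}
Embed $Z$ isometrically in a Euclidean space. Cover $S$ by finitely many balls
$B_{r_i}(x_i)$ with $x_i\in S$. For a constant $A$ to be chosen, put
\[
t_i=(|x-x_i|^2+r_i^2)^{1/2},\qquad U=1+A\sum_ir_i^{d-6}t_i^{4-d},
\qquad b=\tfrac12\log U .
\]
On $\Sigma$ we have $\Delta_ft_i^{4-d}\leq-(d-4)t_i^{2-d}(1-Ct_i)\leq C'$, with
constants independent of the cover. For fixed $A$ we can make $\sum r_i^{d-6}$
so small that $\Delta_fU\leq\varepsilon$, and that $O$ contains $\{U\geq4\}$ and
the closed balls of radius $2r_i$. The first inequality follows.

Choose $\psi_*\geq0$ equal to $\infty$ on $[0,1]$, to $2/(t-1)$ just to the
right of $1$, and to $0$ on $[2,\infty)$. Then $2|\psi_*'|\leq\psi_*^2+C_0$.
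Choose a smooth $\zeta\geq0$ with $\zeta=0$ on $[0,2]$, $0\leq\zeta'\leq1$ and
$\zeta(t)\geq t-3$, so that $\zeta(t)^2\geq\frac34t^2-27$. With
$27a^2=\varepsilon$, set
\[
\psi_0=a\,\zeta(\sqrt U),\qquad
\psi=\psi_0+\sum_ir_i^{-1}\psi_*(|x-x_i|/r_i).
\]
We have
$2|\nabla\psi_0|\leq2|\nabla b|^2+\frac12a^2U
\leq2|\nabla b|^2+\psi_0^2+\varepsilon-\frac14a^2U$. Hence
\[
2|\nabla\psi|\leq\psi^2+2|\nabla b|^2+\varepsilon-\tfrac14a^2U
+C_0\sum_ir_i^{-2}\mathbf 1_{B_{2r_i}(x_i)} .
\]
The last two terms have nonpositive sum once $a^2A\geq4C_05^{(d-4)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ranktwo}]
By a \emph{datum} we mean an oriented Riemannian manifold $X^d$, a smooth
function $f$, an oriented plane bundle with $w_2=0$ and curvature form $\omega$,
and continuous functions $h_a\colon X\to[-\infty,\infty]$ and
$s_a\colon X\to[0,\infty)$, $1\leq a\leq d-2$, such that
\begin{enumerate}
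\item[(a)] where $h_a$ is finite, it is smooth and $2|\nabla h_a|\leq h_a^2+s_a$;
\item[(b)] the interiors of the sets $\{h_a=\pm\infty\}$ cover $X$ outside a
compact set $X_0$;
\item[(c)] $\Sc_f>2|\omega|+\sum_as_a$.
\end{enumerate}
Its \emph{flux} is $\int_X\omega\wedge h^*\beta$, where $\beta$ is any compactly
supported top form on $\R^{d-2}$ with integral one. In the situation of the
proposition we obtain a datum by taking $f=0$, $c=\sqrt{\sigma/l}$, $s_a=c^2$
and $h_a=c\tan(cu_a/2)$, extended by $\pm\infty$. Its flux is $\pm2\pi$ times
the Euler number. We show by induction on $d$ that every datum has zero flux.

If $d=2$, then $X$ is closed. On each component, Gauss--Bonnet and (c) give
$2\int|\omega|<4\pi\chi\leq8\pi$. The Euler number $\frac1{2\pi}\int\omega$ is
even, so it vanishes.

Let $d\geq3$ and write $h=(h',h_{d-2})$. Choose compact smooth domains $Z',Z$
with $X_0\subset(Z')^\circ$ and $Z'\subset Z^\circ$. For large $T$, choose an
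odd function $\chi$, equal to the identity on $[-T,T]$ and constant near
$\pm\infty$, with $0\leq\chi'(t)\leq\chi(t)^2/t^2\leq1$. Then
$\tilde h=\chi(h_{d-2})$ is smooth and still satisfies (a). Let $\Omega\subset Z$
minimize
\[
\int_{\partial^*\Omega\cap Z^\circ}e^f-\int_\Omega\tilde h\,e^f .
\]
Its boundary in $Z^\circ$ consists of a smooth hypersurface $\Sigma$ with
bounded mean curvature and a closed singular set of Hausdorff dimension at most
$d-8$, which is empty for $d\leq7$ \cite{Maggi}. Let $S$ be the part of the
singular set in $Z'$.

Let $P$ be the compact set of points of $\partial Z'$ that are not interior to
any $\{h_a=\pm\infty\}$ with $a<d-2$. By (b), $|\tilde h|\geq T$ on a fixed
neighborhood of $P$. For large $T$, adding or removing a small ball shows that
$\Omega$ contains a neighborhood of $P\cap\{\tilde h>0\}$ and misses a
neighborhood of $P\cap\{\tilde h<0\}$. Take $\beta=\beta'\wedge d\zeta$, where
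$\zeta$ increases from $0$ to $1$. The form $\omega\wedge h'^*\beta'$ is closed,
and its product with $\zeta(h_{d-2})-\mathbf 1_\Omega$ vanishes near
$\partial Z'$. By Stokes' theorem, the flux equals
\begin{equation}\label{eq:flux}
\pm\int_{\Sigma\cap Z'}\omega\wedge h'^*\beta' .
\end{equation}

The finite values of $h'$ on $S$ form a null set of $\R^{d-3}$. Composing each
$h_a$ with a compactly supported diffeomorphism of $\R$ close to the identity,
and increasing $s_a$ slightly, we may assume $0\notin h'(S)$. Write $S$ as a
finite union of compact sets $S_j$, on each of which some $\pm h_a$ with $a<d-2$
is positive. Apply Lemma \ref{lem:shield} to $S_1,S_2,\dots$ in turn, with
$O=\{\pm h_a>0\}$ and with the weight $f+2\sum_{i<j}b_i$. This gives $b_j$ and
$\psi_j$. Add $\pm\psi_j$ to $h_a$, and add $2|\nabla b_j|^2+\varepsilon$ to
$s_a$. On $\Sigma\cap(Z')^\circ$ the new functions satisfy (a) and (b). They
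have the same integral \eqref{eq:flux}, as one sees by taking $\beta'$ supported
near $0$. Moreover $b=\sum b_j$ satisfies
\begin{equation}\label{eq:gain}
-2\Delta_fb-2|\nabla b|^2\geq\sum_j\big(2|\nabla b_j|^2-\varepsilon\big).
\end{equation}

In terms of the functions $s_a$ before this last modification, fix a smooth $Q$
on $Z$ with $2|\omega|+\sum_{a<d-2}s_a<Q<\Sc_f-s_{d-2}$. The stability
inequality for weighted $\mu$-bubbles \cite[Section 2.2]{BZ} says that
\[
\int_\Sigma\big(2|\nabla v|^2+\Sc_f^\Sigma v^2\big)e^f\geq
\int_\Sigma\big(\Sc_f+\tilde h^2-2|\nabla\tilde h|\big)v^2e^f,
\qquad v\in C_c^\infty(\Sigma).
\]
So on any precompact smooth domain of $\Sigma$, the Dirichlet problem
$-2\Delta_fv+(\Sc_f^\Sigma-Q)v=1$ has a positive solution. It satisfies
\[
\Sc^\Sigma_{f+b+\log v}\geq Q-2\Delta_fb-2|\nabla b|^2 .
\]
With \eqref{eq:gain} and $\varepsilon$ small, this is (c) on a precompact
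neighborhood of the new compact set in (b). We have found a datum of dimension
$d-1$ with the same flux up to sign.
\end{proof}

\section{Rank reduction by Jang graphs}\label{sec:descent}

The inductive step is the following statement about manifolds with mean convex
boundary. It assumes nothing about the scalar curvature, and the group may be
trivial.

\begin{theorem}\label{thm:descent}
Let $(W^d,g)$, $d\geq3$, be compact with $H_{\partial W}\geq0$. Let $E\to W$ be
a bundle with a unit section $\phi$ over $\partial W$ that is parallel along
$\partial W$. Let a finite group preserve these data, and assume that the
stabilizer of each $x\in W$ fixes a plane in $E_x$ pointwise. Given $\eta,D>0$,
there are the following invariant objects:
\begin{itemize}
\item a compact domain $W'\subset W$ with
$\partial W'=\partial W\sqcup\partial_-$, where $\partial_-$ may be empty;
\item a unit section $\nu$ over $W'$ extending $\phi$, and a connection on
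$E'=\nu^\perp$;
\item a smooth function $w$ on $W'$ with $w>D$ on $\partial W$ and $w<-D$ on
$\partial_-$;
\item a metric $\hat g\geq g+dw^2$ and a vector field $q$,
\end{itemize}
such that on $\{|w|\leq D\}$,
\begin{equation}\label{eq:descent}
\Sc(\hat g)-2\|R^{E'}\|_{\tr,\hat g}\geq
\Sc(g)-2\|R^E\|_{\tr,g}-\eta+2|q|_{\hat g}^2-2\dv_{\hat g}q .
\end{equation}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We construct a section of $E$ that is almost stationary for the trace
norm.
\item From it we build a symmetric tensor $k$ whose energy and momentum
densities pay for the curvature of $E'$.
\item We solve the regularized Jang equation for $(g,k)$.
\end{enumerate}
The last subsection deduces Theorem \ref{thm:vanish}.

For a symmetric $2$-tensor $h$, put
\[
\pi(h)=(\tr h)g-h,\qquad 2\sigma_2(h)=\langle\pi(h),h\rangle=(\tr h)^2-|h|^2,
\qquad\Gamma=\{h:\tr h\geq|h|\}.
\]
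The form $\sigma_2$ is Lorentzian and $\Gamma$ is its future cone. Thus
$h\in\Gamma$ if and only if $\langle\pi(h),h'\rangle\geq0$ for all
$h'\in\Gamma$, and both $\sigma_2$ and $\sqrt{\sigma_2}$ are superadditive on
$\Gamma$. Nonnegative tensors lie in $\Gamma$. Consequently every $h\in\Gamma$
has nonnegative trace on every hyperplane.

\subsection{An almost stationary section}

We may assume that $H_{\partial W}>0$ and that $\phi$ extends to a parallel
section near $\partial W$. The first property is achieved by an invariant
conformal enlargement of $g$ that is small in $C^2$. For the second, let $r$ be
the distance to $\partial W$, and extend $\phi$ by parallel transport along
normal geodesics. Write $\nabla=\nabla^0+B$, where $\nabla^0$ is block diagonal
and $B$ is off-diagonal for $E=\R\phi\oplus\phi^\perp$. Then $B=O(r)$. The
curvature of $\nabla^0+\chi(r)B$ is
\[
\chi R^E+(1-\chi)R^{\mathrm{diag}}+d\chi\wedge B+(\chi^2-1)B\wedge B,
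\]
where $R^{\mathrm{diag}}$ is the projection of $R^E$ to $\wedge^2\phi^\perp$.
Take $0\leq\chi\leq1$ with $\chi=0$ near $0$, $\chi=1$ for $r\geq s$, and
$|\chi'|\leq s/r$. The trace norm of the curvature then increases by at most
$O(s)$. Both changes are absorbed in $\eta$.

From now on we write $R=R^E$, and $C$ denotes constants that depend only on
these modified data. Fix $r_0$ such that, for $r\leq2r_0$, the level sets of $r$
are smooth and mean convex and $\phi$ is parallel. Let $W_0=\{r\geq r_0/2\}$ and
$W_1=\{r\geq r_0\}$.

For $0<\varepsilon\leq1$ and $P\in\operatorname{Hom}(TW,E)$, define
\[
\Lambda=(\varepsilon^2+P^TP)^{1/2},\qquad L(P)=\tr\Lambda,\qquad
S=L'(P)=P\Lambda^{-1}.
\]
The function $L$ is the trace norm of the injective map $(\varepsilon,P)$. It is
smooth and convex, $\|S\|\leq1$, and $L''$ is bounded for fixed $\varepsilon$.
Put
\[
K=\Lambda+(\varepsilon-\varepsilon^2\Lambda^{-1})
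+\frac{\varepsilon^2\tr\Lambda^{-1}}{d-1},
\qquad\text{so that}\qquad
\pi(K)=Lg-P^TS+(d-1)\varepsilon g .
\]
Since $K$ commutes with $\Lambda$ and $K\geq\Lambda$, we have
\begin{equation}\label{eq:K}
|Ke|^2\geq|Pe|^2+\varepsilon^2|e|^2\ \text{ for all }e,
\qquad K\leq3\varepsilon g\ \text{ where }P=0 .
\end{equation}
If $P=\nabla\Phi$ for a section $\Phi$, commuting derivatives gives
\begin{equation}\label{eq:noether}
\dv\pi(K)(v)=\sum_i\langle Se_i,R(v,e_i)\Phi\rangle-\cE(v),
\qquad \cE(v):=\langle\dv S,Pv\rangle .
\end{equation}

\begin{lemma}\label{lem:section}
For all $\varepsilon,\delta\in(0,1]$ there is a smooth invariant section $\Phi$,
equal to $\phi$ outside $W_0$, such that
\[
\int_W|\cE|\leq C\varepsilon,\qquad\int_{\{|\Phi|\leq1/2\}}|\cE|\leq\delta .
\]
\end{lemma}

\begin{proof}
Let $\Phi_0$ be a smooth invariant section equal to $\phi$ for $r\leq2r_0$. For
$0<\kappa\leq1$, consider the strictly convex functional
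\[
I_\kappa(\Phi)=\int_{W_1}L(\nabla\Phi)+\frac\kappa2|\nabla\Phi|^2,
\qquad\Phi\in\Phi_0+H^1_0(W_1;E).
\]
First let $\Phi$ be its minimizer on $\Phi_0+V_j$, where $V_j$ is spanned by the
Dirichlet eigensections of $-\Delta=\nabla^*\nabla$ with eigenvalue at most $j$.
This section is smooth and invariant. Comparison with $\Phi_0$ and the
Poincar\'e inequality give $\int(|P|+|\Phi|)\leq C$.

By convexity,
$\Delta L(P)\geq\langle S,\Delta P\rangle\geq
\langle S,\nabla\Delta\Phi\rangle-C(|P|+|\Phi|)$. On $\partial W_1$, both $P$
and $S$ vanish on tangent vectors. There
$\partial_\n L=\langle S\n,\nabla^2_{\n,\n}\Phi\rangle$ and
$\Delta\Phi=\nabla^2_{\n,\n}\Phi+HP\n$. Integrating by parts, we obtain
\[
\int_{W_1}\langle\dv S,\Delta\Phi\rangle\geq
\int_{\partial W_1}H\langle S\n,P\n\rangle-C\geq-C .
\]
Now test the Euler--Lagrange equation with $\Delta(\Phi-\Phi_0)\in V_j$. Since
$\Delta\Phi_0$ vanishes near $\partial W_1$,
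\[
\kappa\int|\Delta\Phi|^2=-\int\langle\dv S,\Delta\Phi\rangle
-\int\langle S+\kappa P,\nabla\Delta\Phi_0\rangle\leq C .
\]
Letting $j\to\infty$, we find that the minimizer $\Phi_\kappa$ of $I_\kappa$ lies
in $H^2$, obeys the same bound, and solves $\dv S=-\kappa\Delta\Phi_\kappa$.
Moreover
$\frac\kappa2\int|\nabla\Phi_\kappa|^2\leq\min I_\kappa-\inf I_0$, which tends
to zero with $\kappa$. Therefore
\[
\int_{W_1}|\cE|\leq\Big(\kappa\int|\Delta\Phi_\kappa|^2\Big)^{1/2}
\Big(\kappa\int|\nabla\Phi_\kappa|^2\Big)^{1/2}\longrightarrow0 .
\]
The map $\Phi\mapsto\cE$ is continuous from $H^2$ to $L^1$. Truncating the
eigensection expansion of $\Phi_\kappa-\Phi_0$ thus gives a smooth invariant
$\Phi$ on $W_1$, equal to $\phi$ on $\partial W_1$, with
$\int_{W_1}|\cE|\leq\min(\varepsilon,\delta)$.

It remains to join $\Phi$ to $\phi$. Near $\partial W_1$ write
$\Phi=\phi+(r-r_0)b$, and extend $b$ smoothly and invariantly across
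$\partial W_1$. Replace $r-r_0$ by a smooth convex function $\beta(r)$ that
equals $\max(r-r_0,0)$ for $|r-r_0|\geq s$ and has $\beta''=O(1/s)$. In the
layer $|r-r_0|<s$, as $s\to0$, we have $P=\beta'b\,dr+O(s)$ and
$\nabla P=\beta''b\,dr^2+O(1)$. Hence
\[
\cE=\frac{\varepsilon^2|b|^2\beta'\beta''}
{(\varepsilon^2+\beta'^2|b|^2)^{3/2}}\,dr+O(1).
\]
The integral of $|\cE|$ along each normal segment of the layer is therefore at
most $\varepsilon+O(s)$. Also $|\Phi|>1/2$ in the layer when $s$ is small.
\end{proof}

\subsection{Two trace norm inequalities}

Let $V$ be a Euclidean space and $v\in V$ with $|v|\leq1$. Put
$B_v=(1-v\otimes v)^{1/2}$. For a linear map $T$ defined on $\wedge^2V$, set
$\|T\|_v=\|T\circ\wedge^2B_v\|_{\tr}$. If $v=\nabla w/\sqrt{1+|\nabla w|^2}$,
this is the trace norm of $T$ for the metric $g+dw^2$.

\begin{lemma}\label{lem:algebra}
Let $\nu$ be a unit vector in a Euclidean space $E$, and let $\Pi$ be the
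projection onto $\nu^\perp$.
\begin{enumerate}
\item[(i)] If $R\colon\wedge^2V\to\wedge^2E$ is linear and $S\colon V\to E$ has
$\|S\|\leq1$, then
\[
\Big|\sum_i\langle Se_i,R(v,e_i)\nu\rangle\Big|+\|\wedge^2\Pi\circ R\|_v
\leq\|R\|_{\tr}.
\]
\item[(ii)] If $K>0$ is symmetric, $0<\theta\leq1$, and $P\colon V\to E$
satisfies $|Pe|\leq\theta|Ke|$ for all $e$, then
\[
|\pi(K)(P^T\nu,v)|+\|\wedge^2(\Pi P)\|_v\leq\theta\,\sigma_2(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota_v\colon\wedge^2V\to V$ be contraction with $v$. The map
$(\iota_v,\wedge^2B_v)$ is an isometric embedding of $\wedge^2V$ into
$V\oplus\wedge^2V$. The trace norm of a block matrix is at least the sum of the
trace norms of its diagonal blocks. So for $T\colon\wedge^2V\to\wedge^2V'$ and
$v'\in V'$ with $|v'|\leq1$,
\begin{equation}\label{eq:pinch}
\|\iota_{v'}T\iota_v^*\|_{\tr}+\|\wedge^2B_{v'}\circ T\|_v\leq\|T\|_{\tr}.
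\end{equation}
Part (i) is the case $T=R$, $v'=\nu$.

For (ii), write $P=\theta AK$ with $\|A\|\leq1$, and put $v'=A^T\nu$. Since
$|\Pi Ae|\leq|B_{v'}e|$, the map $\Pi A$ is $B_{v'}$ followed by a contraction.
Thus $\|\wedge^2(\Pi P)\|_v\leq\theta^2\|\wedge^2B_{v'}\circ\wedge^2K\|_v$. Also
\[
\pi(K)(P^T\nu,v)=\theta\big(\tr K\,\langle Kv',v\rangle-\langle Kv',Kv\rangle\big)
=\theta\tr\big(\iota_{v'}\circ\wedge^2K\circ\iota_v^*\big).
\]
Apply \eqref{eq:pinch} to $T=\wedge^2K$, whose trace norm is $\sigma_2(K)$.
\end{proof}

\subsection{Construction of the initial data}

The error $\cE$ is handled by the following result, which is proved in Section
\ref{sec:absorb}.

\begin{proposition}\label{prop:absorb}
Let $(W^d,g)$, $d\geq3$, be compact, let $W_0\subset W^\circ$ be compact, and let
$\alpha>0$. There is $c>0$ with the following property. For every continuous
$V\geq0$ supported in $W_0$ with $\int V\leq c$, there is a smooth
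$\Gamma$-valued tensor $k'$ such that
\[
\sigma_2(k')\geq V,\qquad|\dv\pi(k')|\leq\alpha,\qquad
k'=\alpha g\ \text{ near }\partial W .
\]
\end{proposition}

These conditions are convex, so $k'$ can be taken invariant if $V$ is.

\begin{lemma}\label{lem:data}
For every sufficiently small $\alpha>0$ there are an invariant domain $W'$ and an
invariant section $\nu$ as in Theorem \ref{thm:descent}, and a smooth invariant
symmetric tensor $k$ on $W'$, with the following properties. For the induced
connection on $E'=\nu^\perp$ and all tangent vectors $v$ with $|v|\leq1$,
\begin{equation}\label{eq:dec}
|\dv\pi(k)(v)|+\|R^{E'}\|_v\leq\sigma_2(k)+\|R\|_{\tr}+C\alpha .
\end{equation}
Moreover, the mean curvature of $\partial W'$ satisfies
\begin{equation}\label{eq:barrier}
H>\tr_{\partial W}k\ \text{ on }\partial W,\qquad
H>-\tr_{\partial_-}k\ \text{ on }\partial_- .
\end{equation}
\end{lemma}

\begin{proof}
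Let $c$ be given by Proposition \ref{prop:absorb}. We will choose
$\varepsilon\leq\alpha$ and then $\delta$. Let $\Phi$ be the section of Lemma
\ref{lem:section}, with its tensors $S$, $K$ and $\cE$.

We first move the zeros of $\Phi$ away from the error. By the hypothesis on
stabilizers and compactness, there is a finite dimensional space $\Xi$ of
invariant sections, vanishing near $\partial W$, whose values span at least a
plane at each point of $W_0$. Let $\Xi_0$ be the set of $\xi\in\Xi$ with
$\|\xi\|_{C^1}\leq\alpha\varepsilon$. Since $|y|^{-1}$ is locally integrable in
the plane, the average of $|\Phi(x)-\xi(x)|^{-1}$ over $\Xi_0$ is at most
$C/(\alpha\varepsilon)$ for every $x\in W_0$. Hence for some $\xi\in\Xi_0$ the
section $\Psi=\Phi-\xi$ satisfies
\[
4\int_W\frac{|\cE|}{|\Psi|}\leq C\varepsilon+\frac{C\delta}{\alpha\varepsilon}.
\]
Choose $\varepsilon$ and then $\delta$ so that the right side is at most $c$. Put
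\[
A=1+\frac{4\sup|\cE|}{\alpha\varepsilon^2},\qquad
V=4|\cE|\min(|\Psi|^{-1},A),
\]
and let $k'$ be given by Proposition \ref{prop:absorb}. Choose a regular value
$t$ of $|\Psi|$ with $0<t\leq\min(\alpha\varepsilon,1/A)$. On $\{|\Psi|>t\}$
define
\[
\nu=\frac{\Psi}{|\Psi|},\qquad\varphi=\frac1{|\Psi|-t},\qquad
K_1=(1+2\alpha)K,\qquad k=\varphi K_1+k' .
\]

By \eqref{eq:K}, $|\nabla_e\Psi|\leq\theta|K_1e|$ with
$\theta=(1+\alpha)/(1+2\alpha)$, and
$(1-\theta)\sigma_2(K_1)\geq\alpha\varepsilon^2$. We have
$\nabla\varphi=-\varphi^2(\nabla\Psi)^T\nu$,
$\nabla\nu=\Pi\nabla\Psi/|\Psi|$, and $|\Psi|^{-1}\leq\varphi$. So Lemma
\ref{lem:algebra}(ii) gives
\begin{equation}\label{eq:quadratic}
|\pi(K_1)(\nabla\varphi,v)|+\|\wedge^2\nabla\nu\|_v
\leq\sigma_2(\varphi K_1)-\alpha\varepsilon^2\varphi^2 .
\end{equation}

Next, $\varphi\Phi=\nu+\varphi(t\nu+\xi)$. By \eqref{eq:noether} and Lemma
\ref{lem:algebra}(i),
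\[
\varphi|\dv\pi(K_1)(v)|+\|\wedge^2\Pi\circ R\|_v
\leq\|R\|_{\tr}+C\alpha+C\alpha\varepsilon\varphi+2\varphi|\cE| .
\]
Here $C\alpha\varepsilon\varphi\leq\frac12\alpha\varepsilon^2\varphi^2+C\alpha$.
Where $\varphi\geq A$, we have
$2\varphi|\cE|\leq\frac12\alpha\varepsilon^2\varphi^2$. Where $\varphi<A$, we
have $\varphi|\Psi|=1+t\varphi\leq2$, so $2\varphi|\cE|\leq V$. In both cases
\begin{equation}\label{eq:linear}
\varphi|\dv\pi(K_1)(v)|+\|\wedge^2\Pi\circ R\|_v
\leq\|R\|_{\tr}+\alpha\varepsilon^2\varphi^2+\sigma_2(k')+C\alpha .
\end{equation}
The Gauss equation for $E'$ reads $R^{E'}=\wedge^2\Pi\circ R+\wedge^2\nabla\nu$.
Add \eqref{eq:quadratic} and \eqref{eq:linear}. Since $|\dv\pi(k')|\leq\alpha$
and $\sigma_2$ is superadditive on $\Gamma$, we obtain \eqref{eq:dec}.

Near $\partial W$ we have $\nu=\phi$ and $|k|\leq C\alpha$. This gives the first
inequality in \eqref{eq:barrier}. As $t'\downarrow t$, the hypersurfaces
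$\{|\Psi|=t'\}$ have bounded mean curvature, while the trace of $k$ on them is at
least $\varepsilon/(t'-t)$. So $W'=\{|\Psi|\geq t'\}$ satisfies the second
inequality when $t'$ is close to $t$.
\end{proof}

\subsection{The Jang graph}

For a function $w$, put
\[
\hat g=g+dw^2,\qquad v=\frac{\nabla w}{\sqrt{1+|\nabla w|^2}},\qquad
\mathrm{II}=\frac{\nabla^2w}{\sqrt{1+|\nabla w|^2}},\qquad
\mathcal J(w)=\tr_{\hat g}(\mathrm{II}-k).
\]
We use two facts due to Schoen--Yau \cite{SY}, neither of which depends on the
dimension. First, on a closed manifold the equation $\mathcal J(w)=\tau w$ has a
unique smooth solution for every $\tau>0$. Indeed, the maximum principle bounds
$\tau|w|$ and $\tau|\nabla w|$, and the continuity method applies; see also
\cite{AEM}. Second, let $q$ be $\hat g$-dual to $(\mathrm{II}-k)(v,\cdot)$. The
Schoen--Yau identity, in the form for arbitrary graphs given in \cite{BK},
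implies
\begin{equation}\label{eq:SY}
\begin{split}
\Sc(\hat g)\geq{}&\Sc(g)+2\sigma_2(k)-2|\dv\pi(k)(v)|
+2|q|_{\hat g}^2-2\dv_{\hat g}q\\
&+2\langle v,\nabla\mathcal J(w)\rangle-C_d\,|k|\,|\mathcal J(w)| .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Take $W'$, $\nu$ and $k$ from Lemma \ref{lem:data}, and extend $g$ and $k$
invariantly to the double of $W'$. We force the boundary behavior by changing $k$
outside $W'$, as in Andersson--Metzger \cite{AM}.

Let $U=\{|r|<r_1\}$ be a thin two-sided collar of $\partial W$, where $r$ is now
the signed distance, positive in $W'$. On $U\cap W'$ put $b=N\log(r_1-r)$. As
$N\to\infty$, $\mathcal J(b)$ converges uniformly to the difference between the
mean curvature of the level sets of $r$ and the trace of $k$ on them. By
\eqref{eq:barrier} we can fix $N$ and $c_0>0$ with $\mathcal J(b)>c_0$ on
$U\cap W'$. Extend $b$ smoothly to $U$ so that it equals $\log(r_1+r)$ near
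$r=-r_1$. Then $\mathcal J(b)$ is bounded. Subtract from $k$ a large multiple of
$\chi g$, where the invariant function $\chi\geq0$ is supported near
$\overline U$, vanishes on $W'$, and is positive on $\overline U\setminus W'$.
This arranges $\mathcal J(b)\geq c_0$ on all of $U$. Do the same near
$\partial_-$ with $-k$ in place of $k$.

Now solve $\mathcal J(w)=\tau w$. The solution is invariant by uniqueness. Since
$b\to-\infty$ at $\partial U$, the function $w-b$ attains its minimum on $U$. At
that point $\tau w=\mathcal J(w)\geq\mathcal J(b)\geq c_0$. Therefore
$w\geq c_0/\tau+b-\sup b$ on $U$, and $w>D$ on $\partial W$ for small $\tau$. The
same argument applied to $-w$ gives $w<-D$ on $\partial_-$.

On $W'\cap\{|w|\leq D\}$ we have $|\mathcal J(w)|\leq\tau D$ and
$\langle v,\nabla\mathcal J(w)\rangle=\tau\langle v,\nabla w\rangle\geq0$. Thus
\eqref{eq:dec} and \eqref{eq:SY} give \eqref{eq:descent}, provided that first
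$\alpha$ and then $\tau$ are small enough.
\end{proof}

\subsection{Removing the mirrors}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Suppose that the Euler number is nonzero. Fix $\sigma>0$ with
$\Sc(g)>2\|R^E\|_{\tr}+\sigma$. Fix $D_0>\pi\sqrt{2(n-2)/\sigma}$, and put
$D_m=D_0+m$. For $m=n-2,\dots,0$ and $l=2(n-2-m)$, we construct
\begin{itemize}
\item an oriented Riemannian manifold $X^{l+m+2}$ with a system of $m$ mirrors,
\item a mirror bundle $E$ of rank $m+2$ with $w_2(E)=0$ and
$\Sc>2\|R^E\|_{\tr}+\sigma$,
\item a smooth proper invariant map $u\colon X\to(-D_m,D_m)^l$ with
$|du_a|\leq1$,
\end{itemize}
such that $E^G$ has nonzero Euler number on the regular fibers of $u|_{X^G}$. For
$m=n-2$ we take $X=M$. The case $m=0$ contradicts Proposition
\ref{prop:ranktwo}.

Assume that the data are given for some $m\geq1$. Let $Z$ be the compact set on
which $|u_a|\leq D_m-\frac12$ for all $a$. If $X$ is not closed, choose an
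invariant compact smooth domain with $Z$ in its interior, and double it. The
mirrors and the mirror bundle extend to the double. Give them an invariant metric
and connection that agree with the old ones near $Z$. In the resulting closed
manifold, let $W$ be the half belonging to $\gamma_m$. Its boundary is totally
geodesic, and $\phi_m$ is parallel along it. The group
$G'=\langle\gamma_1,\dots,\gamma_{m-1}\rangle$ acts on $W$, and each stabilizer
fixes a subspace of dimension at least three in the fiber.

Apply Theorem \ref{thm:descent} with $D=D_m$ and with $\eta$ smaller than the
minimum of $\Sc-2\|R^E\|_{\tr}-\sigma$ on $Z$. Put
\[
B=\{x\in W'\cap Z:\ |w|<D_{m-1},\ |u_a|<D_{m-1}\text{ for all }a\}.
\]
On a compact invariant smooth domain slightly larger than $\overline B$, there is
a smooth invariant function $Q$ with
\[
Q>2\|R^{E'}\|_{\tr,\hat g}+\sigma,\qquad
\Sc(\hat g)-Q>2|q|_{\hat g}^2-2\dv_{\hat g}q .
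\]
Integration by parts shows that $-2\Delta_{\hat g}+\Sc(\hat g)-Q$ is positive on
this domain under Dirichlet conditions. The solution $\rho$ with right side $1$
is therefore positive and invariant. Rescale it so that $\rho\geq1$ on $B$, and
set
\[
X'=B\times(-D_{m-1},D_{m-1}),\qquad g'=\hat g+\rho^2dz^2,\qquad u'=(u,w,z).
\]
Then $\Sc(g')=\Sc(\hat g)-2\Delta_{\hat g}\rho/\rho>Q$. The map $u'$ is proper,
and its components are $1$-Lipschitz. Since $\nu$ is invariant, it is orthogonal
to $\phi_i$ for $i<m$. So the pull-back of $E'$ is a mirror bundle of rank $m+1$,
with $w_2(E')=w_2(E)=0$.

Finally, take generic values $y$ of $u$ and $y'$ of $w$ in the smaller ranges.
The set
\[
W'\cap Z\cap X^{G'}\cap\{u=y,\ w\geq y'\}
\]
is a compact oriented $3$-manifold. Its boundary consists of a fiber of
$u|_{X^G}$ and a fiber of $u'|_{(X')^{G'}}$. It carries the oriented plane bundle
$(\nu^\perp)^{G'}$, which equals $E^G$ on the first part because $\nu=\phi_m$
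there. The two Euler numbers thus agree up to sign, and the induction is
complete.
\end{proof}

\section{Estimates in the G\aa rding cone}\label{sec:absorb}

This section proves Proposition \ref{prop:absorb}. We write $\nabla^{\mathrm s}Z$
for the symmetrized derivative of a vector field $Z$, and $\|Z\|_1$ for the total
mass of a vector valued measure.

We need a mollifier that preserves $\Gamma$. Let $\rho\geq0$ be a smooth function
on $[0,\infty)$, constant near $0$ and supported in $[0,1)$, with
$\int_{\R^d}\rho(|x|)\,dx=1$. For a tensor valued measure $T$ and small $s>0$,
put
\[
T_s(x)=s^{-d}\int\rho\big(\operatorname{dist}(x,y)/s\big)\,\mathcal P_{xy}\,dT(y),
\]
where $\mathcal P_{xy}$ is parallel transport along the short geodesic. This
operation is symmetric, commutes with $\pi$, and preserves $\Gamma$. Let
$M_s(x)=s^{-d}|Z|(B_s(x))$. On compact subsets of $W^\circ$,
\begin{equation}\label{eq:commutator}
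|Z_s|+s|\nabla Z_s|\leq CM_s,\qquad|\nabla Z_s-(\nabla Z)_s|\leq CsM_s .
\end{equation}
For the second bound, integrate by parts in $y$. The terms containing $\rho'$
cancel, because
$\nabla_x\operatorname{dist}=-\mathcal P_{xy}\nabla_y\operatorname{dist}$. The
remaining terms contain a covariant derivative of $\mathcal P_{xy}$, which is
$O(s)$.

\begin{lemma}\label{lem:apriori}
Let $Z$ be a vector valued measure on $W^\circ$ of finite mass, such that
$Y=\nabla^{\mathrm s}Z$ is a $\Gamma$-valued measure. For every compact set
$W_2\subset W^\circ$,
\[
\limsup_{s\to0}\int_{W_2}\sigma_2(Y_s)\leq C\|Z\|_1^2,
\]
where $C$ depends only on $(W,g)$ and $W_2$.
\end{lemma}

\begin{proof}
Normalize $\|Z\|_1=1$. All bounds below are local in $W^\circ$ and independent of
$Z$ and $s$.

\emph{Step 1. A bound for $Z$ in $L^2$.} Suppose that $M_s$ is bounded in $L^p$,
with $1\leq p<2$. This holds for $p=1$. Since $\tr Y_s\geq|Y_s|$,
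\eqref{eq:commutator} gives
\[
\dv\big(|Z_s|^{p-1}Z_s\big)\geq(2-p)|Z_s|^{p-1}|\nabla^{\mathrm s}Z_s|-CM_s^p .
\]
Integrating against a cutoff, we see that $|Z_s|^{p-1}|\nabla^{\mathrm s}Z_s|$ is
bounded in $L^1$.

We now argue as in Strauss's proof of the Korn--Sobolev inequality
\cite{Strauss}. Let $\theta$ be the $1$-form dual to $\zeta Z_s$, where $\zeta$ is
a cutoff supported in a chart. For a constant vector $e$ we have
$|\partial_e(\theta(e))|\leq C(|\nabla^{\mathrm s}\theta|+|\theta|)$, and hence
\[
|\theta(e)|^p(x)\leq F_e(x):=
C\int_{x+\R e}|\theta|^{p-1}\big(|\nabla^{\mathrm s}\theta|+|\theta|\big).
\]
The function $F_e$ is bounded in $L^1(\R^d/\R e)$. Fix $2d-1$ vectors, any $d$ of
which are independent. At each point at least $d$ of them satisfy
$|\theta|\leq C|\theta(e)|$. Therefore
\[
|\theta|^{pd/(d-1)}\leq C\sum_I\prod_{e\in I}F_e^{1/(d-1)},
\]
where $I$ runs over the subsets with $d$ elements. By the Loomis--Whitney
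inequality, the right side has bounded integral. So $Z_s$ is bounded in
$L^{pd/(d-1)}$, and the same follows for $Z$ and $M_s$. After finitely many
steps, $M_s$ is bounded in $L^2$.

\emph{Step 2. A Caccioppoli inequality.} Let $a$ be the skew part of
$\nabla Z_s$. Then
\[
2\sigma_2(\nabla^{\mathrm s}Z_s)+|a|^2
=\dv\big(Z_s\dv Z_s-\nabla_{Z_s}Z_s\big)+\Ric(Z_s,Z_s).
\]
Multiply by $\chi=\zeta^2$, where the cutoff $\zeta$ equals one on $W_2$.
Integrate by parts and use
$\nabla_{Z_s}Z_s=\frac12\nabla|Z_s|^2+2a(Z_s,\cdot)$. This yields
\[
\int\chi\big(2\sigma_2(\nabla^{\mathrm s}Z_s)+|a|^2\big)
=\int(\nabla^2\chi+\chi\Ric)(Z_s,Z_s)-|Z_s|^2\Delta\chi+4a(Z_s,\nabla\chi).
\]
The last term is at most $\chi|a|^2+16|\nabla\zeta|^2|Z_s|^2$. By Step 1,
$\int\chi\,\sigma_2(\nabla^{\mathrm s}Z_s)\leq C$. Finally,
\eqref{eq:commutator} gives
$|\sigma_2(Y_s)-\sigma_2(\nabla^{\mathrm s}Z_s)|\leq CM_s^2$, and
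$\sigma_2(Y_s)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
Consider the Banach space of pairs $(h,j)$, where $h$ is a continuous symmetric
tensor and $j$ a continuous $1$-form on $W$. The set
\[
\mathcal O=\{(h,j):\ \alpha g+h\in\Gamma^\circ,\ \sigma_2(\alpha g+h)>V,\
|j|<\alpha\}
\]
is nonempty, open and convex. It suffices to show that $\mathcal O$ meets the
subspace of pairs $(h,\dv\pi(h))$ with $h$ smooth and compactly supported in
$W^\circ$.

Suppose it does not. By the Hahn--Banach theorem there are measures
$(Y,Z)\neq(0,0)$ on $W$ such that
$\int\langle\pi(h),dY\rangle+\int\langle j,dZ\rangle$ vanishes on the subspace
and is positive on $\mathcal O$. The first property says that
$Y=\nabla^{\mathrm s}Z$ in $W^\circ$. The second implies
\begin{equation}\label{eq:dual}
\int\langle\pi(k),dY\rangle\geq\alpha(d-1)\int\tr dY+\alpha\|Z\|_1
\end{equation}
for every continuous $\Gamma$-valued $k$ with $\sigma_2(k)\geq V$. Any continuous
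$\Gamma$-valued field can be added to such a $k$, so $Y$ is $\Gamma$-valued.

Fix a compact neighborhood $W_2\subset W^\circ$ of $W_0$, independent of $V$.
Choose a continuous $b\geq0$ supported in $W_2$, with $b>\sqrt V$ on $W_0$ and
$\int b^2\leq2c$. For small $s,t>0$, put
\[
Y'=Y_s+tg,\qquad k^0=\frac{b\,Y'}{\sqrt{\sigma_2(Y')}},\qquad k=(k^0)_s .
\]
By superadditivity, $\sqrt{\sigma_2(k)}\geq b_s\geq\sqrt V$ when $s$ is small. So
\eqref{eq:dual} applies to $k$. On the other hand, the symmetry of the mollifier
gives
\[
\int\langle\pi(k),dY\rangle=\int\langle\pi(k^0),Y_s\rangle
\leq\int\langle\pi(k^0),Y'\rangle=2\int b\sqrt{\sigma_2(Y')} .
\]
Let $t\to0$ and then $s\to0$. By the Cauchy--Schwarz inequality and Lemma
\ref{lem:apriori},
\[
\alpha(d-1)\int\tr dY+\alpha\|Z\|_1\leq C\sqrt c\,\|Z\|_1 .
\]
If $c$ is chosen with $C\sqrt c<\alpha$, then $Z=0$ and $\tr Y=0$. Since $Y$ is
$\Gamma$-valued, $Y=0$ as well. This is a contradiction.
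\end{proof}

\end{document}
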